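\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\epsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{Optimal model selection for general contrasts and models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any bounded contrast and any model, the ideal penalty is twice the slope of the training error plotted against the logarithm of the sample size. We prove this up to an unavoidable term of order entropy$/n$. The formula determines the ratio between the optimal and the minimal penalty, which is not always $2$. It also gives a resampling penalty that satisfies a trajectorial oracle inequality with leading constant tending to $1$, at all sample sizes outside a set of density zero. No procedure can avoid exceptional sample sizes in general. We deduce optimal model selection, by this penalty and by cross-validation, for irregular histograms and for classification with the $0$--$1$ loss.
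\end{abstract}

\noindent{\bf Key words:} Optimal model selection, slope heuristic, resampling penalties, cross-validation, classification, large collections of models.

\noindent{\bf Mathematics Subject Classification:} 62G05, 62G07, 62G09, 62H30.

\section{Introduction}

A model selection procedure is optimal when the loss of the selected estimator is equivalent to the smallest loss in the collection. Two general principles have been proposed to reach this goal. One is the slope heuristic of Birg\'e \& Massart \cite{BM07} and Arlot \& Massart \cite{AM09}. The other is resampling penalization, due to Efron \cite{Ef83} and Arlot \cite{Ar09}. After these works on regression, Lerasle \cite{Le12} validated both for linear models in least-squares density estimation. Later results cover $V$-fold criteria \cite{AL16}, kernel estimators \cite{LMR16} and linear models with regular contrasts \cite{Sa10,Sa13}.

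Both principles can be stated for any contrast, but these proofs rest on an exact or approximate linear formula for the estimator. No such formula exists in classification, or when the estimator is the best fit among exponentially many linear models. These two cases are listed as open problems in Arlot's survey \cite[Sections 8.3.1 and 8.3.4]{Ar19}; see also Saumard \cite{Sa19} for a conjecture on the first one. In this paper we find the form of the slope heuristic that is true in general, and we use it to prove optimality without linearity, convexity or stability.

\subsection{Minimum contrast estimators}

Let $X,X_1,X_2,\ldots$ be i.i.d. with law $P$, and let $P_j$ be the empirical measure of the first $j$ observations. A contrast $Q$ maps each $t$ in a set $\mathbb S$ to a $P$-integrable function $Q(t)$. The target $s$ minimizes $PQ(t)$ over $\mathbb S$. We write
$$f_t=Q(t)-Q(s),\qquad \ell(t)=Pf_t\geq0 ,$$
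and call $\ell(t)$ the loss of $t$. In least-squares density estimation, $Q(t)=\|t\|^2-2t$ and $\ell(t)=\|t-s\|^2$. In classification, $X=(U,Y)$ and $Q(t)(X)={\bf 1}_{t(U)\neq Y}$.

A model is any subset $S_m$ of $\mathbb S$. Let $\hat s_{m,j}$ minimize $P_jQ$ over $S_m$, with ties broken by any measurable rule. We assume that such minimizers exist and that the suprema below are measurable. The expected training error and the expected ideal penalty are
$$T_j(m)=\E\big[P_jQ(\hat s_{m,j})\big],\qquad O_j(m)=\E\big[(P-P_j)Q(\hat s_{m,j})\big]\geq 0.$$

\subsection{Model selection}

We observe $n$ data and write $\hat s_m=\hat s_{m,n}$. Given a finite collection $(S_m)_{m\in\M}$, we look for $\hat m$ such that, with large probability,
\begin{equation}\label{TO}
\ell(\hat s_{\hat m})\leq (1+o(1))\min_{m\in\M}\{\ell(\hat s_m)+\text{remainder}(m)\}.
\end{equation}
Following \cite{Le12}, we call (\ref{TO}) a trajectorial oracle inequality, and we call $\hat m$ optimal when it holds without remainder.

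For general contrasts, two kinds of results are available. Penalties built on local complexities \cite{Ko06,Ma07} give a remainder equal to a large constant times an upper bound on the estimation error. The hold-out has leading constant close to $1$ \cite{Ma07,VDV06}, but it selects among estimators trained on part of the data. Transferring this to the estimators $\hat s_m$ requires further assumptions, such as stability \cite{LM12}.

\subsubsection{The slope heuristic}

In the formulation of \cite{AM09}, the minimal penalty of a model is the expectation of its empirical excess risk,
$$\pen_{\min,n}(m)=\inf_{t\in S_m}PQ(t)-T_n(m),$$
and the heuristic claims that $O_n\simeq2\,\pen_{\min,n}$. Boucheron \& Massart \cite{BoM11} proved that the empirical excess risk concentrates for general bounded contrasts. What is missing is its link with $O_n$. We show that this link is
\begin{equation}\label{law}
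O_n\simeq 2\,\frac{dT_n}{d\ln n}=-2\,\frac{d\,\pen_{\min,n}}{d\ln n}.
\end{equation}
The usual heuristic is the special case where $\pen_{\min,n}$ is proportional to $1/n$.

To guess (\ref{law}), replace $P_n-P$ by $G/\sqrt n$, where $G$ is a fixed Gaussian process, and differentiate the minimum with respect to $n$. The factor $2$ comes from the square root. Differentiating an optimal value with respect to the noise level is not a new idea. Ito, Yabe \& Fujimaki \cite{IYF18} and Gupta, Huang \& Rusmevichientong \cite{GHR} use it to debias optimization problems whose coefficients are observed with Gaussian or nearly Gaussian noise. Our task is to prove (\ref{law}) for empirical processes indexed by arbitrary models of growing complexity, with errors small enough for (\ref{TO}).

\subsubsection{Resampling penalties}

The slope in (\ref{law}) can be estimated by subsampling. Let $k<n$, and let $\I$ be a family of subsets of $\{1,\ldots,n\}$ of size $k$ in which all indices appear equally often. One may take all the subsets, or the $n$ cyclic intervals of length $k$. Let $P_I$ and $\hat s_{m,I}$ be the empirical measure and the estimator built on $(X_i)_{i\in I}$. We define
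\begin{equation}\label{pen}
\pen(m)=2n\,\frac{\hat T_n(m)-\hat T_k(m)}{n-k},\qquad
\hat T_n(m)=\min_{S_m}P_nQ,\quad \hat T_k(m)=\frac1{|\I|}\sum_{I\in\I}\min_{S_m}P_IQ .
\end{equation}
Since $P_n$ is the average of the $P_I$, we have $\pen(m)\geq0$. For a linear model in least-squares density estimation, with all subsets, the variance formula for sampling without replacement gives $\pen(m)=2D_m^W/k$. Here $2D_m^W/n$ is the resampling penalty of \cite{Le12}. So (\ref{pen}) extends both the slope heuristic and resampling penalization.

\medskip
Section \ref{S2} states the main results and Section \ref{S3} applies them to three examples. The proofs are in Section \ref{S4}. The Appendix contains the Gaussian comparison inequality on which they rely.

\section{Main results}\label{S2}

The letters $C$, $c$ and $\eps_0$ denote positive absolute constants, and $C$ and $c$ may change at each occurrence. In the examples, $C$ and $c$ may also depend on the fixed parameters of the problem.

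\subsection{Main assumptions}

We fix an integer $N\geq2$, which gives the order of the sample size, and a collection of models. In asymptotic statements about selection, $N$ is the power of $2$ such that $N\leq n<2N$, and the collection may depend on $N$.

\medskip\noindent{\bf [E]} {\it For each $m$, there are $b_m>0$ and $H_m\geq1$ with the following properties. For all $t\in S_m$, $\|f_t\|_\infty\leq b_m$. For every probability measure $\Pi$, the set $\{f_t,\,t\in S_m\}$ is covered by at most $e^{H_m}$ balls of $L^1(\Pi)$ with radius $b_m/N$ and centers in this set.}

\medskip\noindent{\bf [M]} {\it There are $B>0$ and $\alpha\in[0,1]$ such that $\Var(f_t(X))\leq B\ell(t)^\alpha$ for all $t\in\bigcup_mS_m$.}

\medskip\noindent{\bf Comments:} For a finite model, one can take $H_m=1+\ln|S_m|$. For classifiers with VC dimension $V_m\ge1$, one can take $b_m=1$ and $H_m=CV_m\ln N$ \cite{Ha95}. Assumption {\bf [M]} is the usual margin condition. It always holds with $\alpha=0$ and $B=\max_m b_m^2$, and our procedures use neither $\alpha$ nor $B$. We set
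$$r(y)=(By/N)^{1/(2-\alpha)} .$$
Up to a logarithm, $r(H_m)$ is the classical bound on the estimation error in $S_m$ \cite{MN06}.

\subsection{Results on the slope heuristic}

The first two statements concern one model, and we omit $m$.

\begin{theo}\label{slope}
Assume {\bf [E]}. Let $N/2\leq k<n\leq2N$, with $\vartheta=1-k/n\leq1/2$. Then
$$O_n-\frac{CbH}{\vartheta^3N}\ \leq\ 2n\,\frac{T_n-T_k}{n-k}\ \leq\ (1+\vartheta)\,O_k+\frac{CbH}{\vartheta^3N}.$$
\end{theo}

\begin{coro}\label{ratio}
Consider a sequence of problems indexed by $N$ and satisfying {\bf [E]}. Assume that $bH/N=o(\pen_{\min,N})$ and that, for some $\gamma$ and all $u\in(1/2,2)$, $\pen_{\min,\lfloor uN\rfloor}/\pen_{\min,N}\to u^{-\gamma}$. Then
$$O_N/\pen_{\min,N}\longrightarrow2\gamma .$$
\end{coro}

\noindent{\bf Comments:} The constant of the slope heuristic is twice the exponent of the rate at which the minimal penalty decreases. It equals $2$ exactly when $\gamma=1$. Every value in $(1,2)$ occurs in classification (Proposition \ref{thr}).

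\subsection{Concentration of the loss}

From now on, $1/N\leq\eps\leq\eps_0$ and
\begin{equation}\label{Rm}
x=\ln(N^3|\M|),\qquad q_m=\frac{b_m(H_m+x)}{\eps^4N},\qquad R_m=\eps\, r\big(H_m+x\eps^{-4}\big)+q_m .
\end{equation}
A convenient choice for large $N$ is $\eps=\eps_N=e^{-\sqrt{\ln N}}$. It tends to $0$ faster than any power of $1/\ln N$ and more slowly than any power of $1/N$.

\begin{theo}\label{conc}
Assume {\bf [E]} and {\bf [M]}. For each $m$, there is a deterministic nonincreasing function $\rho_m:(0,\infty)\to[0,b_m]$ such that, for each integer $j\in[N/2,2N]$, with probability at least $1-Ce^{-x}$,
$$(1-\eps)\rho_m\big((1+\eps)j\big)-CR_m\ \leq\ \ell(\hat s_{m,j})\ \leq\ (1+\eps)\rho_m\big((1-\eps)j\big)+CR_m .$$
\end{theo}

\noindent{\bf Comments:} Chatterjee \cite{Ch14} proved that the loss concentrates for convex models in Gaussian noise. Van de Geer \& Wainwright \cite{GW17} extended this to empirical risk minimizers under a second order margin condition. Theorem \ref{conc} assumes neither. The curve $\rho_m$ may drop abruptly, which is why a small horizontal error is allowed.

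\subsection{Resampling penalties}

For $N\leq n<2N$, let $k=\lfloor(1-2\eps)n\rfloor$, let $\pen$ be given by (\ref{pen}), and choose
\begin{equation}\label{rule}
\hat m\in\arg\min_{m\in\M}\big\{P_nQ(\hat s_m)+\pen(m)+q_m\big\}.
\end{equation}

\begin{theo}\label{oracle}
Assume {\bf [E]} and {\bf [M]}.
\begin{enumerate}
\item For every $n\in[N,2N)$, with $n'=\lfloor(1-5\eps)n\rfloor$, we have with probability at least $1-CN^{-2}$
$$\ell(\hat s_{\hat m})\leq(1+C\eps)\min_{m\in\M}\big\{\ell(\hat s_{m,n'})+CR_m\big\}.$$
\item There is a deterministic set $E_N$ of at most $C\sqrt\eps\,N\ln N$ integers such that, for every $n\in[N,2N)\setminus E_N$, with probability at least $1-CN^{-2}$,
\begin{equation}\label{main}
\ell(\hat s_{\hat m})\leq(1+C\sqrt\eps)\min_{m\in\M}\big\{\ell(\hat s_{m})+CR_m\big\}.
\end{equation}
\end{enumerate}
\end{theo}

\noindent{\bf Comments:}
\begin{itemize}
\item With $\eps=\eps_N$, the leading constant tends to $1$ and the exceptional sample sizes form a set of density zero.
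\item The classical complexity term $r(H_m)$ is multiplied by a factor that tends to $0$. For example, take a polynomial collection of VC classes in classification, with $B$ and $\alpha<1$ fixed. Then $R_m=o\big((V_m/n)^{1/(2-\alpha)}\big)$ whenever $n^c\leq V_m\leq n^{1-c}$.
\item When $\alpha=1$, the term $q_m$ is negligible before $r(H_m)$ only if $b_m$ is small. One then applies the theorem to the part of $S_m$ that is uniformly close to $s$, as we do for histograms. The unbounded densities allowed in \cite{Le12} for linear models are not covered.
\end{itemize}

The next assumption plays the role of Assumption [V] in \cite{Le12}. Under it, the term $q_m$ can be dropped, so that $b_m$ and $H_m$ need not be known.

\medskip\noindent{\bf [V]} {\it There are $\eta\leq\eps_0$ and $p_N$ such that, for every $n\in[N,2N)$, with probability at least $1-p_N$, $R_m\leq\eta\,\ell(\hat s_m)$ for all $m\in\M$.}

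\begin{coro}\label{opt}
Assume {\bf [E]}, {\bf [M]}, {\bf [V]} and $|\I|\leq n$. Let $\hat m$ minimize one of the two criteria
\begin{equation}\label{two}
P_nQ(\hat s_m)+\pen(m),\qquad\qquad \frac1{|\I|}\sum_{I\in\I}P_{I^c}Q(\hat s_{m,I}).
\end{equation}
For every $n\in[N,2N)\setminus E_N$, with probability at least $1-p_N-CN^{-2}$,
$$\ell(\hat s_{\hat m})\leq(1+C\sqrt\eps+C\eta)\min_{m\in\M}\ell(\hat s_m).$$
\end{coro}

\noindent{\bf Comments:} The second criterion is cross-validation. The conclusion concerns the estimator refitted on the whole sample, as is done in practice.

\subsection{Two restrictions that cannot be removed}

\begin{prop}\label{sharp}
\begin{enumerate}
\item For all integers $1\leq H\leq N$, there is a classification problem satisfying {\bf [E]} with $b=1$, and a choice of minimizers, such that $T_j=0$ and $O_j\geq H/(16N)$ for all $j\leq2N$.
\item For every large $n$, there are a contrast, two models and a finite set of laws with the following properties. With $N=n$ and $\eps=\eps_N$, {\bf [E]} and {\bf [M]} hold for all these laws, and $\max_mR_m=o(n^{-1/4})$. For every selection rule $\hat m$, under one of these laws,
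$$\p\Big(\ell(\hat s_{\hat m})\geq\tfrac32\min_m\ell(\hat s_m)+\tfrac14n^{-1/4}\Big)\geq c .$$
\end{enumerate}
\end{prop}

Thus the order $bH/N$ in Theorem \ref{slope} is the best possible, and no rule satisfies (\ref{main}) for all laws at all sample sizes.

\section{Classical examples}\label{S3}

\subsection{Threshold classifiers}

\begin{prop}\label{thr}
Let $\kappa>1$, let $U$ be uniform on $[-1/2,1/2]$, and let $2\p(Y=1|U)-1={\rm sign}(U)|U|^{\kappa-1}$. For the model of the classifiers ${\bf 1}_{U>t}$, $|t|\leq1/2$, with the $0$--$1$ loss,
$$O_n/\pen_{\min,n}\longrightarrow 2\kappa/(2\kappa-1).$$
\end{prop}

No fixed multiple of the minimal penalty is therefore the ideal penalty in classification. For $\kappa=2$ the ratio is $4/3$. This agrees with a known identity between the maximum of Brownian motion with parabolic drift and its location, see Janson \cite{Ja13}.

\subsection{Irregular histograms and boundary fragments}

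Fix $\nu\in(0,1)$. Let $J=J_N\leq N^\nu$ be a positive integer and let $\M=\{1,\ldots,J\}$.

\medskip\noindent{\bf Example [Hist].} {\it The density $s$ on $[0,1)$ is Lipschitz and not constant, and $Q$ is the least-squares contrast. The model $S_D$ consists of the step functions with at most $D$ steps whose jumps lie on the grid of mesh $1/J$.}

\medskip\noindent The estimator $\hat s_D$ is the best-fitting histogram with at most $D$ bins. The underlying collection has $2^{J-1}$ partitions.

\medskip\noindent{\bf Example [Class].} {\it The variable $U=(U_1,U_2)$ is uniform on $[0,1)^2$, and $g:[0,1)\to[1/4,3/4]$ is Lipschitz and not constant. For some $\kappa>1$, $2\p(Y=1|U)-1$ has the sign of $U_2-g(U_1)$, and its modulus lies between two positive multiples of $|U_2-g(U_1)|^{\kappa-1}$. The contrast is the $0$--$1$ loss. The model $S_D$ consists of the classifiers ${\bf 1}_{U_2>t(U_1)}$, where $t$ is a $[0,1]$-valued step function with at most $D$ steps.}

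\begin{theo}\label{ex}
In both examples, take $\eps=\eps_N$ and $|\I|\leq n$, and let $\hat D$ minimize either criterion in (\ref{two}). For all $n$ outside a deterministic set of density zero,
$$\p\Big(\ell(\hat s_{\hat D})\leq(1+C\sqrt{\eps_N})\min_{1\leq D\leq J}\ell(\hat s_D)\Big)\geq1-Cn^{-2}.$$
\end{theo}

\noindent{\bf Comments:} The procedures contain no constant to be calibrated, and they do not depend on $s$, $g$ or $\kappa$. We do not know whether exceptional sample sizes really occur in these two examples.

\section{Proofs}\label{S4}

Replacing $Q(t)$ by $f_t$ changes neither the estimators, nor $\pen$, nor $O_j$, nor $T_n-T_k$. It shifts each selection criterion by $P_nQ(s)$, which does not depend on $m$. We make this replacement throughout.

\subsection{Technical lemmas}

We fix a model and omit $m$. Let $\Net\subset S$ be any set of at most $e^H$ points such that each $f_t$, $t\in S$, is within $b/N$ in $L^1(P)$ of some $f_u$, $u\in\Net$. Let $(G_t)_{t\in\Net}$ be centered Gaussian with the covariance of $(f_t(X))_{t\in\Net}$, and let $v_t=\Var(f_t(X))$. Define
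$$Z_j(a)=\sup_{t\in S}\big\{\sqrt j(P-P_j)f_t-a\ell(t)\big\},\qquad\Lambda(a)=\E\max_{t\in\Net}\{G_t-a\ell(t)\}.$$
Note that $Z_j(\sqrt j)=-\sqrt j\min_SP_jf_t$, and that this supremum is attained at $\hat s_j$. The function $\Lambda$ is convex and nonincreasing. Let $-\rho(y)$ be its right derivative at $\sqrt y$. Then $\rho$ is nonincreasing, $\inf_S\ell\leq\rho\leq b$, and
\begin{equation}\label{int}
\Lambda(a)-\Lambda(a')=\int_a^{a'}\rho(u^2)\,du,\qquad 0<a<a'.
\end{equation}
We use {\bf [M]} in the form
\begin{equation}\label{lin}
v_t\leq Br^{\alpha-1}(\ell(t)+r)\qquad\text{for all }r>0 .
\end{equation}

\begin{lemma}\label{L1}
For all $A>0$, $\Lambda(A\sqrt N)\leq\frac32A^{-\alpha/(2-\alpha)}\sqrt N\,r(H)$. If $\alpha>0$ and $\Lambda(2\sqrt N)\geq\sqrt N\,r(H)/K$ for some $K\geq1$, then $\rho(4N)\geq(3K)^{-2/\alpha}r(H)$.
\end{lemma}

\begin{proof}
For $\theta>0$, Jensen's inequality gives $\Lambda(a)\leq\theta^{-1}\ln\sum_{t\in\Net}\exp(\theta^2v_t/2-\theta a\ell(t))$. With $\theta=2ar^{1-\alpha}/B$, (\ref{lin}) bounds this by $ar+BHr^{\alpha-1}/(2a)$. The choice $r^{2-\alpha}=BH/a^2$ proves the first claim.

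For the second, take $A=(3K)^{(2-\alpha)/\alpha}\geq3$, so that $\Lambda(A\sqrt N)\leq\sqrt Nr(H)/(2K)$. By (\ref{int}), $r(H)/(2K)\leq A\rho(4N)$.
\end{proof}

\begin{lemma}\label{L2}
Let $\mathcal H=\{|f_t-f_u|:\ t\in S,\ u\in\Net,\ P|f_t-f_u|\leq b/N\}$. Let $j\leq2N$ and $\Delta=\sup_{h\in\mathcal H}\sum_{i\leq j}h(X_i)$. Then $\E\Delta\leq52bH$ and $\p(\Delta>Cb(H+x))\leq e^{-x}$.
\end{lemma}

\begin{proof}
By {\bf [E]} with $\Pi=P_j$, the set of vectors $(h(X_i))_{i\leq j}$ is covered by at most $e^{2H}$ balls of $\ell^1$ with radius $4b$ and centers in the set. These vectors have squared Euclidean norm at most $2b\Delta$, and $jPh\leq2b$. Symmetrization and the sub-Gaussian maximal inequality give
$$\E\Delta\leq2b+2\big(4b+\sqrt{8bH\,\E\Delta}\big),$$
hence $\E\Delta\leq20b+32bH$. The variable $\Delta/(2b)$ is a supremum of sums of independent $[0,1]$-valued variables, so it is self-bounding. It therefore satisfies $\ln\E e^{\Delta/(2b)}\leq(e-1)\E\Delta/(2b)$ \cite[Theorem 6.12]{BLM13}. Markov's inequality concludes.
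\end{proof}

For $0<\delta\leq1/4$, let
$$\lambda=\frac{1-\delta}{1+\delta},\qquad\mathcal E=\delta\,r(x/\delta^2)+\frac{b(H+x)}{\delta N},\qquad\mathcal E'=\mathcal E+\delta\,r(H).$$

\begin{lemma}\label{L3}
Let $N/2\leq j\leq2N$ and $\sqrt N/2\leq a\leq2\sqrt N$. Under {\bf [E]},
\begin{equation}\label{cE}
(1-\delta)\Lambda\Big(\frac a{1-\delta}\Big)-\frac{CbH}{\delta\sqrt N}\leq\E Z_j(a)\leq(1+\delta)\Lambda\Big(\frac a{1+\delta}\Big)+\frac{CbH}{\delta\sqrt N}.
\end{equation}
Under {\bf [E]} and {\bf [M]}, with probability at least $1-3e^{-x}$,
\begin{gather}
(1-\delta)\Lambda(a/\lambda)-C\sqrt N\mathcal E\leq Z_j(a)\leq(1+\delta)\Lambda(\lambda a)+C\sqrt N\mathcal E,\label{c1}\\
\Lambda((1+2\delta)a)-C\sqrt N\mathcal E'\leq Z_j(a)\leq\Lambda((1-2\delta)a)+C\sqrt N\mathcal E'.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
Restricting the supremum in $Z_j(a)$ to $\Net$ lowers it by at most $(\sqrt j+a)b/N+\Delta/\sqrt j$. By Lemma \ref{L2}, this is absorbed by the error terms. On $\Net$, we apply Theorem \ref{gauss} of the Appendix to the vectors $Y_i=(Pf_t-f_t(X_i))_t$, with bound $K=2b$. Its first part, with $z_t=-\sqrt j\,a\ell(t)$, gives (\ref{cE}).

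Now let $r=r(x/\delta^2)$ and $\theta=\min\{\delta r^{1-\alpha}/(12B),1/(8b)\}$. By (\ref{lin}), the inequality $\sqrt j\leq3a$ and the identity $Bx=\delta^2Nr^{2-\alpha}$,
$$4\theta jv_t\leq\delta\sqrt j\,a(\ell(t)+r),\qquad x/\theta\leq12\delta Nr+8bx .$$
Hence (\ref{c1}) follows from (\ref{gu}) with $z_t=-(1-\delta)\sqrt j\,a\ell(t)$ and from (\ref{gl}) with $z_t=-(1+\delta)\sqrt j\,a\ell(t)$.

Finally, the maximum is subadditive, so
$$(1+\delta)\Lambda(\lambda a)\leq\Lambda((1-2\delta)a)+\delta\Lambda(a),\qquad\Lambda((1+2\delta)a)\leq(1-\delta)\Lambda(a/\lambda)+\delta\Lambda(a).$$
By Lemma \ref{L1}, $\Lambda(a)\leq3\sqrt Nr(H)$. Thus (\ref{c1}) implies (\ref{c2}).
\end{proof}

\subsection{Proofs of Theorem \ref{slope} and Corollary \ref{ratio}}

Let $\delta=\vartheta^2/8$ and $i,j\in[N/2,2N]$. Two applications of (\ref{cE}) give
$$-\sqrt i\,T_i=\E Z_i(\sqrt i)\geq\lambda\,\E Z_j(\sqrt i/\lambda)-\frac{CbH}{\delta\sqrt N}.$$
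Evaluating the supremum at $\hat s_j$ shows that $\E Z_j(a)\geq\sqrt j\,O_j-a(T_j+O_j)$. Therefore
\begin{equation}\label{ij}
T_j-T_i\geq\big(\lambda\sqrt{j/i}-1\big)O_j-\frac{CbH}{\delta N}.
\end{equation}
We have $\lambda\geq1-2\delta$, $1+\vartheta/2+3\vartheta^2/8\leq\sqrt{n/k}\leq\sqrt2$ and $\sqrt{k/n}\geq1-\vartheta/2-\vartheta^2/4$. Thus, for any $\delta\leq\vartheta^2/8$,
\begin{equation}\label{num}
\lambda\sqrt{n/k}-1\geq\vartheta/2,\qquad1-\lambda\sqrt{k/n}\leq(1+\vartheta)\vartheta/2 .
\end{equation}
Apply (\ref{ij}) with $(i,j)=(k,n)$ and with $(i,j)=(n,k)$, and multiply by $2/\vartheta$. This proves the theorem.

For the corollary, use the left inequality with $(k,n)=(\lfloor uN\rfloor,N)$, $u<1$. It bounds the upper limit of the ratio by $2(u^{-\gamma}-1)/(1-u)$. The right inequality with $(k,n)=(N,\lfloor uN\rfloor)$, $u>1$, shows that the lower limit is at least $2u(1-u^{-\gamma})/((u-1)(2-1/u))$. Both quantities tend to $2\gamma$ as $u\to1$.\qed

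\subsection{Proof of Theorem \ref{conc}}

Here and in the next proof, $\delta=\eps^2/20$. Since $r(uy)\leq u\,r(y)$ for $u\geq1$,
\begin{equation}\label{err}
\mathcal E/\eps\leq C\eps\,r(x\eps^{-4})+C\eps q,\qquad\mathcal E'/\eps\leq CR .
\end{equation}
Let $h=\eps/3$ and $a=\sqrt j$. Since $\hat s_j$ attains $Z_j(a)$,
$$Z_j(a)-Z_j((1+h)a)\leq ha\,\ell(\hat s_j)\leq Z_j((1-h)a)-Z_j(a).$$
Apply (\ref{c2}) at these three points, and then (\ref{int}). Up to $C\sqrt N\mathcal E'$, the right side is at most
$$\Lambda((1-h-2\delta)a)-\Lambda((1+2\delta)a)\leq(h+4\delta)a\,\rho((1-\eps)j),$$
and the left side is at least
$$\Lambda((1+2\delta)a)-\Lambda((1+h)(1-2\delta)a)\geq(h-6\delta)a\,\rho((1+\eps)j).$$
Divide by $ha$, and use $6\delta/h\leq\eps$ and (\ref{err}).\qed

\subsection{Proofs of Theorem \ref{oracle} and Corollary \ref{opt}}

We have $\vartheta=1-k/n\in[2\eps,3\eps]$. Let $\crit(m)=\hat T_n(m)+\pen(m)$.

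\medskip\noindent{\it Step 1: averaging over subsamples.} Inequality (\ref{c1}), with $j=k$ and $a=\sqrt k$, places each $\min_SP_If_t$ in a fixed interval with probability at least $1-3e^{-x}$. These minima lie in $[-b,b]$, so the interval meets $[-b,b]$. By convexity, the expected distance from $\hat T_k$ to the interval is at most $6be^{-x}$. This distance is thus at most $b/N\leq\mathcal E$ with probability at least $1-6Ne^{-x}$. On this event, $-\sqrt k\,\hat T_k$ satisfies the bounds (\ref{c1}) and (\ref{c2}) on $Z_k(\sqrt k)$.

For each model, the events used in this proof fail with total probability at most $CNe^{-x}$. We work on their intersection over $\M$, which has probability at least $1-CN^{-2}$.

\medskip\noindent{\it Step 2: upper bound on the criterion.} Let
$$A=\frac{\sqrt n\,\hat T_n-\sqrt k\,\hat T_k}{\sqrt n-\sqrt k},\qquad w=\frac{2n}{k+\sqrt{kn}}\in[1,1+C\eps].$$
Then $\crit=wA-(w-1)\hat T_n$. Since $\sqrt n-\sqrt k\geq\eps\sqrt n$, (\ref{c2}), (\ref{int}) and (\ref{err}) give
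$$A\leq\frac{\Lambda((1-2\delta)\sqrt k)-\Lambda((1+2\delta)\sqrt n)}{\sqrt n-\sqrt k}+CR\leq(1+\eps)\rho((1-4\eps)n)+CR .$$
By (\ref{c2}) and Lemma \ref{L1}, $-\hat T_n\leq3r(H)+C\mathcal E'$. Hence, for all $m$,
\begin{equation}\label{up}
\crit(m)+q_m\leq(1+C\eps)\rho_m((1-4\eps)n)+C_1R_m,
\end{equation}
where $C_1\geq1$ is a sufficiently large absolute constant.

\medskip\noindent{\it Step 3: lower bound on the criterion.} Let $\hat\ell=\ell(\hat s_n)$ and $\hat O=\hat\ell-\hat T_n=(P-P_n)f_{\hat s_n}$. Two applications of (\ref{c1}) give
$$-\sqrt k\,\hat T_k\geq\lambda Z_n(\sqrt k/\lambda^2)-C\sqrt N\mathcal E\geq\lambda\sqrt n\,\hat O-\sqrt k\,\hat\ell/\lambda-C\sqrt N\mathcal E .$$
As $1/\lambda-1\leq3\delta$, it follows that
$$\hat T_n-\hat T_k\geq\big(\lambda\sqrt{n/k}-1\big)\hat O-3\delta\hat\ell-C\mathcal E.$$
If $\hat O\geq0$, then (\ref{num}) yields $\pen\geq\hat O-\eps\hat\ell-C\mathcal E/\eps$. If $\hat O<0$, the same bound holds because $\pen\geq0$. By (\ref{err}), for $\eps_0$ small enough and all $m$,
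\begin{equation}\label{low}
\crit(m)+q_m\geq(1-\eps)\ell(\hat s_m)-C\eps\,r(x\eps^{-4}).
\end{equation}

\medskip\noindent{\it Step 4: comparison with the oracle.} The function $\mathcal R(y)=\min_m\{\rho_m(y)+C_1R_m\}$ is deterministic and nonincreasing. By (\ref{up}) and (\ref{low}),
\begin{equation}\label{a}
\ell(\hat s_{\hat m})\leq(1+C\eps)\mathcal R((1-4\eps)n)+C\min_mR_m .
\end{equation}
By Theorem \ref{conc}, for $j\in\{n',n\}$,
\begin{equation}\label{b}
\mathcal R((1+\eps)j)\leq(1+2\eps)\min_m\{\ell(\hat s_{m,j})+CR_m\}.
\end{equation}
Since $(1+\eps)n'\leq(1-4\eps)n$, the first part of the theorem follows.

Next, $0\leq\rho_m\leq b_m\leq NR_m$, so the total variation of $\phi=\ln\mathcal R$ is at most $\ln(1+N)$. With $d=\lceil8\eps N\rceil\leq9\eps N$,
$$\sum_{n=N}^{2N-1}\big[\phi(n-d)-\phi(n+d)\big]\leq2d\ln(1+N).$$
All the terms are nonnegative. Let $E_N$ be the set of $n$ whose term exceeds $\sqrt\eps$. Then $|E_N|\leq18\sqrt\eps N\ln(1+N)$, and for $n\notin E_N$,
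\begin{equation}\label{c}
\mathcal R((1-4\eps)n)\leq e^{\sqrt\eps}\,\mathcal R((1+\eps)n).
\end{equation}
Together with (\ref{a}) and (\ref{b}), this proves (\ref{main}).

\medskip\noindent{\it Step 5: proof of the corollary.} We claim that each criterion $\Gamma$ in (\ref{two}) satisfies, for all $m$,
\begin{equation}\label{d}
(1-C\eps)\ell(\hat s_m)-CR_m\leq\Gamma(m)\leq(1+C\eps)\rho_m((1-4\eps)n)+C_1R_m .
\end{equation}
For the first criterion, this follows from (\ref{up}) and (\ref{low}). For the second, fix $I$, let $t=\hat s_{m,I}$, and apply Bernstein's inequality conditionally on $(X_i)_{i\in I}$. With probability at least $1-2e^{-x}$,
$$|P_{I^c}f_t-\ell(t)|\leq\sqrt{\frac{B\ell(t)^\alpha x}{\eps N}}+\frac{b_mx}{\eps N}\leq\eps\ell(t)+R_m .$$
Now apply Theorem \ref{conc} to each of the at most $n$ subsamples and to the whole sample. Since $(1-\eps)k\geq(1-4\eps)n$ and $(1+\eps)k\leq(1-\eps)n$, we obtain (\ref{d}).

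For $n\notin E_N$, (\ref{d}), (\ref{c}) and (\ref{b}) give
$$(1-C\eps)\ell(\hat s_{\hat m})-CR_{\hat m}\leq(1+C\sqrt\eps)\min_m\{\ell(\hat s_m)+CR_m\}.$$
Assumption {\bf [V]} concludes the proof.\qed

\subsection{Proof of Proposition \ref{sharp}}

{\it 1.} Let $Y=0$. Let $U$ take each value in $\{1,\ldots,H\}$ with probability $1/N$, and the value $0$ otherwise. The model consists of the $2^H$ classifiers that vanish at $0$. Choose the minimizer that predicts $1$ at every unobserved point of $\{1,\ldots,H\}$. Then $T_j=0$ and $O_j=(H/N)(1-1/N)^j\geq H/(16N)$.

\medskip\noindent{\it 2.} Let $\theta=n^{-1/4}$ and $\mathbb S=\{-1,0,\ldots,M\}$. The observation $X=(X^t)_{t\in\mathbb S}$ has independent Bernoulli coordinates, and $Q(t)(X)=1-X^t$. Coordinates $-1$ and $0$ have means $1/2+\theta$ and $1/2+\theta/2$. Each coordinate $t\geq1$ is either good, with mean $1/2+\theta$, or bad, with mean $1/2$. Thus $s=-1$. The models are $S_0=\{0\}$ and $S_1=\{1,\ldots,M\}$, and the estimator in $S_1$ maximizes $K_t=\sum_{i\leq n}X_i^t$.

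Let $L(y)=(1+2\theta)^y(1-2\theta)^{n-y}$ and $y_0=\lceil n(1/2+2\theta)\rceil$. Draw the types independently, with prior odds $1/L(y_0)$ of being good. Let $\psi$ be the resulting probability mass function of $K_t$. Set $\Psi=\sum_{y\geq y_0}\psi(y)$ and $M=\lceil1/\Psi\rceil$. We have $\Psi\geq2^{-n}\binom n{y_0}\geq e^{-C\sqrt n}$. Hence the assumptions hold with $b_m=B=1$, $\alpha=0$ and $H_m\leq C\sqrt n$, which gives $R_m=o(\theta)$.

For $y\geq y_0$, the ratio of consecutive probabilities in either binomial law is at most
$$\frac{1-4\theta}{1+4\theta}\cdot\frac{1+2\theta}{1-2\theta}\leq1-2\theta .$$
So $\p(K_t>y_0+2/\theta)\leq e^{-4}\Psi$. Therefore $\max_{t\geq1}K_t\in[y_0,y_0+2/\theta]$ with probability at least $1-e^{-1}-2e^{-4}>1/2$. On this event, the posterior odds that the maximizer is good are $L(\max_{t\ge1}K_t)/L(y_0)$, which lies in $[1,e^{10}]$ for large $n$.

The estimator in $S_1$ has loss $0$ or $\theta$ according to its type, while the one in $S_0$ has loss $\theta/2$. Any rule thus picks the worse of the two with probability at least $1/(2+2e^{10})$, on average over the types and hence for one choice of them. In that case $\ell(\hat s_{\hat m})=\min_m\ell(\hat s_m)+\theta/2$. Since $\min_m\ell(\hat s_m)\leq\theta/2$, the claim follows.\qed

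\subsection{Proof of Proposition \ref{thr}}

Here $b=1$, $H=C\ln N$ and $\ell(t)=|t|^\kappa/\kappa$. Take for $\Net$ the multiples of $1/N$ in $[-1/2,1/2]$. The function $(t,u)\mapsto P(f_tf_u)$ is the covariance of a two-sided Brownian motion $W$. So, if $\zeta$ is standard normal and independent of $G$, then $G_t+\zeta\ell(t)$ has the law of $W$ on $\Net$. Consequently,
$$\Lambda_W(a):=\E\max_{t\in\Net}\{W_t-a\ell(t)\}=\E\Lambda(a-\zeta).$$
Since $\Lambda$ is convex, nonincreasing and $1$-Lipschitz on $\R$,
$$\Lambda_W(a+\sqrt a)-\E(\zeta-\sqrt a)_+\leq\Lambda(a)\leq\Lambda_W(a).$$
Let $a$ be of order $\sqrt N$, and set $t=\tau a^{-2/(2\kappa-1)}$. In the variable $\tau$, the mesh of $\Net$ tends to $0$ because $\kappa>1$. Brownian scaling and dominated convergence give
$$\Lambda(a)\sim c_\kappa a^{-1/(2\kappa-1)},\qquad c_\kappa=\E\max_{\tau\in\R}\{W_\tau-|\tau|^\kappa/\kappa\}\in(0,\infty).$$
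By (\ref{cE}) with $\delta=1/\ln N$, $\pen_{\min,j}=\E Z_j(\sqrt j)/\sqrt j\sim c_\kappa j^{-\gamma}$, where $\gamma=\kappa/(2\kappa-1)<1$. Corollary \ref{ratio} applies.\qed

\subsection{Proof of Theorem \ref{ex}}

We check the assumptions of Corollary \ref{opt} for large $N$. Let $\varphi$ be $L$-Lipschitz and not constant. Let $t$ be a step function with at most $D$ steps, and let $o_i$ be the oscillation of $\varphi$ on the $i$-th step. For $p\geq1$, a change of variables and Jensen's inequality give
\begin{equation}\label{osc}
\int|\varphi-t|^p\geq\frac1L\int|\varphi-t|^p|\varphi'|\geq c\sum_io_i^{p+1}\geq cD^{-p}.
\end{equation}

\medskip\noindent{\it Step 1: assumptions {\bf [E]} and {\bf [M]} in {\bf [Class]}.} The loss $\ell(t)$ is of the order of $\int|t-g|^\kappa$, and $v_t\leq\int|t-g|$. So {\bf [M]} holds with $\alpha=1/\kappa$. Each classifier is the indicator of a union of at most $D$ rectangles. Covering the VC class of rectangles at radius $1/(2DN)$ gives {\bf [E]} with $b_D=1$ and $H_D=CD\ln N$. We set $p=\kappa$.

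\medskip\noindent{\it Step 2: assumptions {\bf [E]} and {\bf [M]} in {\bf [Hist]}.} Assumption {\bf [M]} holds with $\alpha=1$ and $B=4\|s\|_\infty$. We set $p=2$. For each $D$, fix a partition on the grid into $D$ intervals $A_i$ with lengths in $[1/(2D),2/D]$. The projection $t_0$ of $s$ on this partition satisfies $\|t_0-s\|_\infty\leq C/D$.

Let $\bar s$ be the histogram with $J$ equal bins, built on the whole sample or on one of the subsamples. Let $\xi_D=1/D+\sqrt{J\ln N/N}$. By Bernstein's inequality, with probability at least $1-N^{-2}$, all these histograms satisfy $\|\bar s-s\|_\infty\leq C\xi_J\leq C\xi_D$. We work on this event.

On $S_D$, the empirical contrast equals $\|t-\bar s\|^2-\|\bar s\|^2$. A minimizer $t$ therefore satisfies
$$\|t-s\|\leq\|t_0-s\|+2\|\bar s-s\|\leq C\xi_D.$$
By (\ref{osc}), $s$ oscillates by at most $C\xi_D^{2/3}$ on each step of $t$. On each step, $t$ is the mean of $\bar s$. So $t$ belongs to
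$$S_D'=\{t\in S_D:\ \|t-s\|_\infty\leq C\xi_D^{2/3}\}.$$
We may thus replace $S_D$ by $S_D'$, keeping the original minimizer whenever it lies in $S_D'$. On our event, this changes neither the estimators nor the criteria. On $S_D'$ we have $\|f_t-f_u\|_\infty\leq C\|t-u\|_\infty$. Listing the partitions and discretizing the heights gives {\bf [E]} with $b_D=C\xi_D^{2/3}$ and $H_D=CD\ln N$.

\medskip\noindent{\it Step 3: a lower bound on $\rho_D$.} Let $\gamma=1/(2-\alpha)$. We prove that, in both examples,
\begin{equation}\label{rl}
\rho_D(4N)\geq c\big\{D^{-p}+(D/N)^\gamma(\ln N)^{-2/\alpha}\big\}.
\end{equation}
By (\ref{osc}), $\rho_D\geq cD^{-p}$. We may therefore assume that $D^{-p}\leq c'(D/N)^\gamma$, where $c'$ is a small constant. In particular, $D$ is large.

In {\bf [Class]}, let $(A_i)$ be the regular partition into $D$ intervals, and let $t_0$ be the projection of $g$ on it. In both examples, consider
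$$t_\omega=t_0+h\sum_{i=1}^D\omega_i{\bf 1}_{A_i},\qquad\omega\in\{0,1\}^D,\qquad h=c_0(D/N)^{\gamma/p},$$
where $c_0$ is a small constant. These points belong to the model, and $\ell(t_\omega)\leq C(h^p+D^{-p})$. We add them to $\Net$, which only changes the constant in $H_D$.

Up to an additive constant, $f_{t_\omega}=f_{t_0}+\sum_i\omega_i\chi_i$ for some functions $\chi_i$. Hence
$$\E\max_\omega G_{t_\omega}=\frac1{\sqrt{2\pi}}\sum_i\sqrt{\Var(\chi_i(X))}.$$
In {\bf [Hist]}, $\chi_i=-2h{\bf 1}_{A_i}$ and $P(A_i)\leq2\|s\|_\infty/D$, so this sum is at least $ch\sqrt D$. In {\bf [Class]}, $|\chi_i|$ is the indicator of a rectangle of area $h/D$, so it is at least $c\sqrt{hD}$. In both cases it is at least $cc_0\sqrt N(D/N)^\gamma$, whereas $h^p=c_0^p(D/N)^\gamma$ with $p>1$. Choosing $c_0$ and then $c'$ small enough, we get
$$\Lambda(2\sqrt N)\geq c\sqrt N(D/N)^\gamma .$$
Lemma \ref{L1}, with $K=C\ln N$, gives (\ref{rl}).

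\medskip\noindent{\it Step 4: assumption {\bf [V]}.} As $\eps=N^{-o(1)}$ and $x\leq4\ln N$, we have, uniformly in $D$,
$$R_D\leq C\eps(D/N)^\gamma\ln N+N^{-\gamma+o(1)}+b_DDN^{-1+o(1)}.$$
We compare each term with (\ref{rl}). The first is at most $C\eps(\ln N)^{1+2/\alpha}\rho_D(4N)$. The second is at most $N^{-c}\rho_D(4N)$, because $\rho_D(4N)\geq N^{-\gamma p/(p+\gamma)-o(1)}$. The third is also at most $N^{-c}\rho_D(4N)$. In {\bf [Class]}, this is because $\gamma<1$ and $D\leq N^\nu$. In {\bf [Hist]}, it is because $b_D\leq N^{-c}$ when $D\geq N^{1/4}$, while $D/N\leq N^{-1/4}D^{-2}$ otherwise.

Thus $R_D=o(\sqrt\eps)\rho_D(4N)$ uniformly in $D$. By Theorem \ref{conc}, with probability at least $1-CN^{-2}$, $\ell(\hat s_D)\geq\rho_D(4N)/2$ for all $D$. So {\bf [V]} holds with $\eta=\sqrt\eps$, and Corollary \ref{opt} applies. Since $|E_N|=o(N)$, the union of the sets $E_N$ over the powers of $2$ has density zero.\qed

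\section{Appendix}

We compare the maximum of a sum of bounded vectors with its Gaussian counterpart. Lindeberg's method for a smoothed maximum is classical, see Chatterjee \cite{Ch05} and Chernozhukov, Chetverikov \& Kato \cite{CCK14}. Tropp \cite{Tr26} proves related one-sided comparisons for largest eigenvalues. We need a two-sided bound with no variance term in the error. To obtain it, we absorb the third order terms into a small change of the Gaussian variance. This uses the self-concordance of the smoothed maximum, in the sense of Bach \cite{Ba10}. The deviation bounds are of infimum-convolution type, as in Samson \cite{Sam07}.

\begin{theo}\label{gauss}
Let $Y,Y_1,\ldots,Y_j$ be i.i.d. centered vectors with at most $e^H$ coordinates and $\|Y\|_\infty\leq K$. Let $\Sigma_j=\sum_iY_i$, let $v$ be the vector of the variances of the coordinates of $Y$, and let $G$ be centered Gaussian with the covariance of $Y$. For a vector $z$, let $\mathcal G_\pm=\E\max(z+(1\pm\delta)\sqrt j\,G)$, where $0<\delta\leq1/2$ and $\max$ denotes the largest coordinate. Then
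$$\mathcal G_--4KH/\delta\leq\E\max(z+\Sigma_j)\leq\mathcal G_++4KH/\delta .$$
Moreover, for $0<\theta\leq1/(4K)$ and $x>0$, each of the following holds with probability at least $1-e^{-x}$:
\begin{align}
\max(z+\Sigma_j-4\theta jv)&\leq\mathcal G_++4KH/\delta+x/\theta,\label{gu}\\
\max(z+\Sigma_j+4\theta jv)&\geq\mathcal G_--4KH/\delta-x/\theta.\label{gl}
\end{align}
\end{theo}

\begin{proof}
Coordinates are indexed by $t,u,w$. Let $\beta=\delta/(4K)$ and $F(z)=\beta^{-1}\ln\sum_te^{\beta z_t}$, so that
\begin{equation}\label{sm}
\max z\leq F(z)\leq\max z+4KH/\delta .
\end{equation}
The gradient $\pi(z)=\nabla F(z)$ is a probability vector, and
\begin{equation}\label{pi}
\frac{\pi_t(z+y)}{\pi_t(z)}=\frac{e^{\beta y_t}}{\sum_w\pi_w(z)e^{\beta y_w}}\in\big[e^{-2\beta\|y\|_\infty},e^{2\beta\|y\|_\infty}\big].
\end{equation}
The second derivative of $F$ in the direction $y$ is $\frac\beta2\sum_{t,u}\pi_t\pi_u(y_t-y_u)^2$. Set
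$$\mathcal D(z)=\frac\beta4\sum_{t,u}\pi_t(z)\pi_u(z)\,\E(G_t-G_u)^2\geq0 .$$

{\it One bounded step.} Since $Y$ is centered, Taylor's formula and (\ref{pi}) give
\begin{equation}\label{sb}
e^{-\delta}\mathcal D(z)\leq\E F(z+Y)-F(z)\leq e^\delta\mathcal D(z).
\end{equation}

{\it One Gaussian step.} By the heat equation,
$$\E F(z+\sigma G)-F(z)=\int_0^{\sigma^2}\E\mathcal D(z+\sqrt\tau G)\,d\tau .$$
Write $g=\sqrt\tau G$ and $\pi=\pi(z)$. By (\ref{pi}),
$$\E\,\frac{\pi_t(z+g)\pi_u(z+g)}{\pi_t\pi_u}=\E\exp\Big(\beta(g_t+g_u)-2\ln\sum_w\pi_we^{\beta g_w}\Big).$$
By Jensen's inequality, applied twice, this is at least $e^{-\beta^2K^2\tau}$. Since $\ln\sum_w\pi_we^{\beta g_w}\geq\beta\sum_w\pi_wg_w$, it is at most
$$\E\exp\Big(\beta\Big(g_t+g_u-2\sum_w\pi_wg_w\Big)\Big)\leq e^{8\beta^2K^2\tau}.$$
Hence
$$\sigma^2e^{-\sigma^2\delta^2/16}\,\mathcal D(z)\leq\E F(z+\sigma G)-F(z)\leq\sigma^2e^{\sigma^2\delta^2/2}\,\mathcal D(z).$$
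The left coefficient is at least $e^\delta$ when $\sigma=1+\delta$. The right one is at most $e^{-\delta}$ when $\sigma=1-\delta$. With (\ref{sb}), we get, for every $z$,
$$\E F(z+(1-\delta)G)\leq\E F(z+Y)\leq\E F(z+(1+\delta)G).$$
Replacing the summands one at a time and using (\ref{sm}), we obtain
\begin{equation}\label{EF}
\mathcal G_-\leq\E F(z+\Sigma_j)\leq\mathcal G_++4KH/\delta .
\end{equation}
Another use of (\ref{sm}) proves the first claim.

{\it Deviations.} Let $\Phi_i(z)=\E F(z+Y_{i+1}+\cdots+Y_j)$. Its gradient is a probability vector and satisfies the two bounds in (\ref{pi}). Fix $z$ and $\xi\in\{-1,1\}$, and set
$$V=\langle\nabla\Phi_i(z),v\rangle,\qquad W=\Phi_i(z+Y)-\Phi_i(z)=\int_0^1\langle\nabla\Phi_i(z+\tau Y),Y\rangle\,d\tau .$$
Then $|W|\leq K$ and, by Jensen's inequality, $\E W^2\leq e^{2\beta K}V\leq2V$. As $e^y\leq1+y+y^2$ for $|y|\leq1$, we get $\E e^{\theta\xi(W-\E W)}\leq e^{2\theta^2V}$. Since $\|4\theta v\|_\infty\leq K$, we also have
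$$\xi\big[\Phi_i(z+Y-4\xi\theta v)-\Phi_i(z+Y)\big]\leq-4\theta e^{-4\beta K}V\leq-2\theta V .$$
Because $\Phi_{i-1}(z)=\Phi_i(z)+\E W$, these two bounds give
$$\E\exp\Big(\theta\xi\big[\Phi_i(z+Y-4\xi\theta v)-\Phi_{i-1}(z)\big]\Big)\leq1\qquad\text{for every }z.$$
Successive conditioning yields
$$\E\exp\Big(\theta\xi\big[F(z+\Sigma_j-4\xi\theta jv)-\E F(z+\Sigma_j)\big]\Big)\leq1 .$$
Markov's inequality, (\ref{sm}) and (\ref{EF}) give (\ref{gu}) for $\xi=1$ and (\ref{gl}) for $\xi=-1$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ar09} S. Arlot. Model selection by resampling penalization. {\it Electron. J. Stat.} 3, 2009.
\bibitem{Ar19} S. Arlot. Minimal penalties and the slope heuristics: a survey (with discussion and rejoinder). {\it J. SFdS} 160(3), 2019.
\bibitem{AL16} S. Arlot and M. Lerasle. Choice of $V$ for $V$-fold cross-validation in least-squares density estimation. {\it J. Mach. Learn. Res.} 17, 2016.
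\bibitem{AM09} S. Arlot and P. Massart. Data-driven calibration of penalties for least-squares regression. {\it J. Mach. Learn. Res.} 10, 2009.
\bibitem{Ba10} F. Bach. Self-concordant analysis for logistic regression. {\it Electron. J. Stat.} 4, 2010.
\bibitem{BM07} L. Birg\'e and P. Massart. Minimal penalties for Gaussian model selection. {\it Probab. Theory Related Fields} 138, 2007.
\bibitem{BLM13} S. Boucheron, G. Lugosi and P. Massart. {\it Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BoM11} S. Boucheron and P. Massart. A high-dimensional Wilks phenomenon. {\it Probab. Theory Related Fields} 150, 2011.
\bibitem{Ch05} S. Chatterjee. A simple invariance theorem. arXiv:math/0508213, 2005.
\bibitem{Ch14} S. Chatterjee. A new perspective on least squares under convex constraint. {\it Ann. Statist.} 42, 2014.
\bibitem{CCK14} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximation of suprema of empirical processes. {\it Ann. Statist.} 42, 2014.
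\bibitem{Ef83} B. Efron. Estimating the error rate of a prediction rule: improvement on cross-validation. {\it J. Amer. Statist. Assoc.} 78, 1983.
\bibitem{GHR} V. Gupta, M. Huang and P. Rusmevichientong. Debiasing in-sample policy performance for small-data, large-scale optimization. arXiv:2107.12438, 2021.
\bibitem{Ha95} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. {\it J. Combin. Theory Ser. A} 69, 1995.
\bibitem{IYF18} S. Ito, A. Yabe and R. Fujimaki. Unbiased objective estimation in predictive optimization. {\it Proc. ICML}, 2018.
\bibitem{Ja13} S. Janson. Moments of the location of the maximum of Brownian motion with parabolic drift. {\it Electron. Commun. Probab.} 18, 2013.
\bibitem{Ko06} V. Koltchinskii. Local Rademacher complexities and oracle inequalities in risk minimization. {\it Ann. Statist.} 34, 2006.
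\bibitem{LM12} G. Lecu\'e and C. Mitchell. Oracle inequalities for cross-validation type procedures. {\it Electron. J. Stat.} 6, 2012.
\bibitem{Le12} M. Lerasle. Optimal model selection in density estimation. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 48, 2012. arXiv:0910.1654.
\bibitem{LMR16} M. Lerasle, N. Magalh\~aes and P. Reynaud-Bouret. Optimal kernel selection for density estimation. arXiv:1511.02112, 2015.
\bibitem{Ma07} P. Massart. {\it Concentration Inequalities and Model Selection}. Springer, 2007.
\bibitem{MN06} P. Massart and \'E. N\'ed\'elec. Risk bounds for statistical learning. {\it Ann. Statist.} 34, 2006.
\bibitem{Sam07} P.-M. Samson. Infimum-convolution description of concentration properties of product probability measures, with applications. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 43, 2007.
\bibitem{Sa10} A. Saumard. {\it Estimation par minimum de contraste r\'egulier et heuristique de pente en s\'election de mod\`eles}. PhD thesis, Universit\'e Rennes 1, 2010.
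\bibitem{Sa13} A. Saumard. The slope heuristics in heteroscedastic regression. arXiv:1104.1050, 2011.
\bibitem{Sa19} A. Saumard. Discussion on ``Minimal penalties and the slope heuristic: a survey'' by Sylvain Arlot. {\it J. SFdS} 160(3), 154--157, 2019.
\bibitem{Tr26} J. A. Tropp. Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365, 2026.
\bibitem{GW17} S. van de Geer and M. J. Wainwright. On concentration for (regularized) empirical risk minimization. {\it Sankhy\=a A} 79, 2017.
\bibitem{VDV06} A. van der Vaart, S. Dudoit and M. van der Laan. Oracle inequalities for multi-fold cross validation. {\it Statist. Decisions} 24, 2006.
\end{thebibliography}
\end{document}
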